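\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{result}{Result}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calG}{\mathcal{G}}
\newcommand{\prm}{\Pr\nolimits_{\mathrm{matching}}}
\newcommand{\probmatch}{\mathrm{PrMatching}}
\newcommand{\probedgecover}{\mathrm{PrEdgeCover}}
\newcommand{\shpmatch}{\#\mathrm{Matching}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\wt}{wt}
\newcommand{\edge}[1]{\;\overset{#1}{\rule[0.5ex]{2.6em}{0.5pt}}\;}

\title{A Short Proof that Weighted Counting of Matchings Is Hard\\
in Unbounded-Treewidth Graph Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

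\begin{document}
\maketitle

\begin{abstract}
For a graph family $\calG$, the problem $\probmatch(\calG)$ takes a graph
of~$\calG$ whose edges are kept independently with given rational
probabilities, and asks for the probability that the kept edges form a
matching. Amarilli and Monet proved that it is \#P-hard under ZPP reductions
whenever graphs of large treewidth can be constructed efficiently in~$\calG$.
We give a short proof of their theorem. If vertices as well as edges carry
weights, and these may be negative, then subdividing an edge can be compensated
exactly by a local change of weights. The negative weights are then removed by
working modulo a large integer, and the vertex weights by rescaling. The
reduction counts the matchings of a planar graph of maximum degree~$3$ with a
single oracle call. The same argument gives the companion theorem for edge
covers.
\end{abstract}

\section{Introduction}
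\label{sec:intro}

Counting the matchings of a graph is \#P-hard, even for planar graphs of small
degree~\cite{xia2007}. On graphs of bounded treewidth it can be done in
polynomial time, even when each edge has its own probability of being
present~\cite{abs2016}. Could some other restriction on the graphs make this
weighted problem tractable? Amarilli and Monet~\cite{am2022} showed that none
does, provided that the restricted family is \emph{treewidth-constructible},
meaning that we can efficiently produce members of large treewidth
(Definition~\ref{def:constr}):

\begin{result}[{\cite[Result~1]{am2022}}]
\label{res:main}
For every treewidth-constructible graph family $\calG$, it is \#P-hard under
ZPP reductions to compute the probability of a matching in a graph of~$\calG$
given with rational edge probabilities.
\end{result}

This paper gives a simpler proof of Result~\ref{res:main}. We start as
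in~\cite{abs2016,am2022}, from the same two external results: counting
matchings is hard on planar graphs $H$ of maximum degree~$3$, and a subdivision
of such an~$H$ can be found in any graph of large enough treewidth. The
difficulty is that subdividing edges changes the number of matchings, and that
we do not control the lengths of the resulting paths.

The original proof, which is the only one that we know of, makes all paths of
the same parity behave alike. It does so with irrational probabilities, found
by computer algebra from a system of equations in Fibonacci numbers. It then
interpolates from $(|E(H)|+1)^8$ oracle calls, using a Jacobian computation to
show that the linear system is invertible, and ends with an analysis of
rounding errors.

All of these steps can be avoided by not insisting on probabilities until the
very end. After the preliminaries (Section~\ref{sec:prelims}), we first allow
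arbitrary integer weights on vertices and edges (Section~\ref{sec:signed}). One
elementary identity then undoes a single subdivision, and repeating it handles
paths of all lengths. We next show that one oracle call suffices to evaluate
the resulting weighted sum modulo any given integer, which proves
Result~\ref{res:main} (Section~\ref{sec:proba}). Last, we treat edge covers
(Section~\ref{sec:covers}).

\paragraph{Related work.}
Treewidth-constructibility, and the plan of extracting a hard planar instance
with the grid-minor algorithm of Chekuri and Chuzhoy~\cite{cc2016}, are due to
Amarilli, Bourhis, and Senellart~\cite{abs2016}. They applied it to a
first-order query specially designed to be insensitive to subdivisions.

The tools that we add are classical. Sums over matchings with vertex and edge
weights are the monomer--dimer partition functions of Heilmann and
Lieb~\cite{hl1972}, and absorbing the vertex weights into the edge weights is a
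standard normalization in that setting. Simulating negative weights by modular
arithmetic goes back to Valiant's work on the permanent~\cite{valiant1979}; see
also Ben-Dor and Halevi~\cite{bh1993}. Our subdivision identity
(Lemma~\ref{lem:subdiv}) is a weighted, one-edge form of an identity of Yan and
Yeh~\cite{yy2009}, who subdivide every edge once and express the new matching
polynomial as a vertex-weighted sum over the matchings of the original graph;
see~\cite{wwm2021,www2024} for extensions. Our contribution is to observe that
this identity can be applied one edge at a time to reach an arbitrary
subdivision, and that these tools then suffice for Result~\ref{res:main}.

\section{Preliminaries}
\label{sec:prelims}

\paragraph{Reductions.}
A \emph{ZPP algorithm} is a randomized polynomial-time algorithm that reports
failure with probability at most $1/2$ and otherwise gives a correct answer. A
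\emph{ZPP reduction} is such an algorithm with access to an oracle. A problem is
\emph{\#P-hard under ZPP reductions} if every problem of \#P has a ZPP reduction
to it. To show this, it is enough to give a ZPP reduction from one problem that
is \#P-hard under polynomial-time Turing reductions. Indeed, repetition makes
the failure probability exponentially small, so the two reductions can be
composed.

\paragraph{Graphs and problem studied.}
Graphs are finite, simple, and undirected, and $uv$ denotes the edge $\{u,v\}$.
A set of edges \emph{covers} the vertices that belong to one of its edges. It is
a \emph{matching} if no vertex belongs to two of its edges. We write
$\shpmatch(H)$ for the number of matchings of~$H$.

Given a graph $G=(V,E)$ and $\pi\colon E\to[0,1]$, keeping each edge $e$
independently with probability $\pi(e)$ yields the set $F\subseteq E$ with
probability
\[
  \Pr\nolimits_{G,\pi}(F)=\prod_{e\in F}\pi(e)\prod_{e\in E\setminus F}(1-\pi(e)).
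\]
We let $\prm(G,\pi)$ be the sum of $\Pr_{G,\pi}(M)$ over the matchings $M$
of~$G$. The problem $\probmatch(\calG)$ is to compute this value, given
$G\in\calG$ and a function $\pi$ with rational values written in binary. We
reduce from the following problem.

\begin{theorem}[Xia, Zhang, and Zhao~\cite{xia2007}]
\label{thm:source}
Computing $\shpmatch(H)$ for planar graphs $H$ of maximum degree at most~$3$ is
\#P-hard under polynomial-time Turing reductions.
\end{theorem}

\paragraph{Treewidth and subdivisions.}
To \emph{subdivide} an edge $uv$ is to replace it by two edges $uz$ and $zv$,
where $z$ is a new vertex. A \emph{subdivision} of $H$ is a graph obtained
from~$H$, up to isomorphism, by repeating this operation zero or more times.
Whenever a subdivision of $H$ is given or computed, it comes with the vertices
and paths that correspond to the vertices and edges of~$H$. The treewidth
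$\tw(G)$ enters our proof only through the next two statements.

\begin{theorem}[{Chekuri and Chuzhoy~\cite{cc2016}, in the form of
\cite[Lemma~4.4]{abs2016}}]
\label{thm:extract}
There are a constant $c\in\mathbb{N}$ and a ZPP algorithm that, given a planar
graph $H$ of maximum degree at most~$3$ and a graph $G$ with
$\tw(G)\geq|V(H)|^c$, finds a subgraph of $G$ that is a subdivision of~$H$.
\end{theorem}

The cited algorithm is stated as a randomized one; it can be made zero-error
because its output can be checked in polynomial time.

\begin{definition}[\cite{abs2016,am2022}]
\label{def:constr}
A graph family $\calG$ is \emph{treewidth-constructible} if, from an integer $k$
in unary, we can compute in polynomial time some $G\in\calG$ with
$\tw(G)\geq k$.
\end{definition}

\section{Proof When Weights May Be Negative}
\label{sec:signed}

A \emph{weighting} of a graph $G=(V,E)$ is a function
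$w\colon V\cup E\to\mathbb{Z}$. For $F\subseteq E$, we define
\[
  \wt_w(F)=\prod_{e\in F}w(e)\prod_{v\text{ not covered by }F}w(v),
  \qquad\text{and we set}\qquad
  Z(G,w)=\sum_{\text{matching }M\text{ of }G}\wt_w(M).
\]
When all weights are $1$, the sum $Z(G,w)$ is the number of matchings. In this
section we show:

\begin{proposition}
\label{prp:signed}
Given graphs $H$ and $G$, and a subgraph $G'$ of $G$ that is a subdivision
of~$H$, we can compute in polynomial time a weighting $w$ of $G$ such that
$Z(G,w)=\shpmatch(H)$.
\end{proposition}

It suffices to understand a single subdivision. In the picture below, edge
weights are written above the edges and vertex weights below the vertices.

\begin{lemma}
\label{lem:subdiv}
Let $w$ be a weighting of a graph $G$, and let $G'$ be obtained by subdividing
an edge $uv$ with a new vertex $z$. Define a weighting $w'$ of $G'$ by the
replacement
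\[
  \underset{a}{u}\edge{t}\underset{b}{v}
  \qquad\longmapsto\qquad
  \underset{a-t}{u}\edge{t}\underset{1}{z}\edge{-1}\underset{b+1}{v}
\]
where $a=w(u)$, $b=w(v)$, $t=w(uv)$, and all other weights are unchanged. Then
$Z(G',w')=Z(G,w)$.
\end{lemma}

\begin{proof}
Group the matchings of both graphs according to their restriction $M_0$ to the
common edges $E(G)\setminus\{uv\}$. In $G$, the group of $M_0$ consists of
$M_0$, together with $M_0\cup\{uv\}$ if $M_0$ covers neither $u$ nor~$v$.
In~$G'$, it consists of $M_0$, together with $M_0\cup\{uz\}$ if $M_0$ does not
cover~$u$, and with $M_0\cup\{zv\}$ if $M_0$ does not cover~$v$.

The edges of $M_0$ and the vertices other than $u,v,z$ contribute the same
factor to the weights of all these matchings. Leaving out this factor, the total
weights of the two groups are:
\begin{center}
\begin{tabular}{lll}
\toprule
Among $u$ and $v$, $M_0$ covers & In $G$ & In $G'$\\
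\midrule
both     & $1$    & $1$\\
only $v$ & $a$    & $(a-t)+t$\\
only $u$ & $b$    & $(b+1)-1$\\
neither  & $ab+t$ & $(a-t)(b+1)+t(b+1)-(a-t)$\\
\bottomrule
\end{tabular}
\end{center}
The two entries of each row are equal. Summing over $M_0$ gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:signed}]
Give weight $1$ to all vertices and edges of $H$. Transform $H$ into $G'$ by
$|V(G')|-|V(H)|$ successive subdivisions, updating the weights each time by
Lemma~\ref{lem:subdiv}. The value of $Z$ remains $\shpmatch(H)$. Edge weights
stay in $\{-1,1\}$, so each step changes a vertex weight by at most~$1$, and the
computation takes polynomial time. Finally, give weight $0$ to the edges of $G$
outside~$G'$ and weight $1$ to the vertices of $G$ outside~$G'$. This does not
change the value of~$Z$.
\end{proof}

\section{Proof for Probabilities}
\label{sec:proba}

We can now prove Result~\ref{res:main}, in the following form:

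\begin{theorem}
\label{thm:main}
If $\calG$ is treewidth-constructible, then $\probmatch(\calG)$ is \#P-hard
under ZPP reductions.
\end{theorem}

We use the fact that positive weights are probabilities up to rescaling:

\begin{fact}
\label{fct:rescale}
Let $w$ be a weighting of $G=(V,E)$ with positive values. For $uv\in E$, let
\[
  \pi(uv)=\frac{w(uv)}{w(uv)+w(u)\,w(v)}.
  \qquad\text{Then}\qquad
  Z(G,w)=\frac{\prod_{v\in V}w(v)}{\prod_{e\in E}(1-\pi(e))}\times\prm(G,\pi).
\]
\end{fact}

\begin{proof}
Let $M$ be a matching. Each vertex covered by $M$ belongs to exactly one edge
of~$M$, which gives the first equality in
\begin{equation}
\label{eqn:rescale}
  \frac{\wt_w(M)}{\prod_{v\in V}w(v)}
  =\prod_{uv\in M}\frac{w(uv)}{w(u)\,w(v)}
  =\prod_{e\in M}\frac{\pi(e)}{1-\pi(e)}
  =\frac{\Pr_{G,\pi}(M)}{\prod_{e\in E}(1-\pi(e))}.
\end{equation}
The other two follow from the definitions of $\pi$ and $\Pr_{G,\pi}$. Now sum
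over~$M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ be a planar graph of maximum degree at most~$3$, with $m$ edges. By
Theorem~\ref{thm:source}, it suffices to compute $\shpmatch(H)$ by a ZPP
reduction. We do so in three steps.

\smallskip\noindent\textbf{Step 1: Encoding $H$ in a graph of $\calG$.}
Construct $G\in\calG$ with $\tw(G)\geq|V(H)|^c$. Find a subdivision of $H$ in
$G$ using Theorem~\ref{thm:extract}, and report failure if that algorithm fails.
By Proposition~\ref{prp:signed}, compute a weighting $w$ of $G$ with
$Z(G,w)=\shpmatch(H)$.

\smallskip\noindent\textbf{Step 2: Making the weights positive.}
Let $N=2^m+1$, and let $w^+$ be obtained from $w$ by replacing each weight by
the element of $\{1,\ldots,N\}$ congruent to it modulo~$N$. As $Z$ is a
polynomial in the weights with integer coefficients, we have
\[
  Z(G,w^+)\equiv Z(G,w)=\shpmatch(H)\pmod N.
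\]

\smallskip\noindent\textbf{Step 3: Calling the oracle.}
Apply Fact~\ref{fct:rescale} to $w^+$: one oracle call on $(G,\pi)$ gives the
integer $Z(G,w^+)$ exactly. Return its remainder modulo~$N$. This is
$\shpmatch(H)$, because $0\leq\shpmatch(H)\leq2^m<N$.

\smallskip
The graph $G$ has polynomial size and each value of $w^+$ has $O(m)$ bits, so
all steps run in polynomial time. The only randomized step is the call to
Theorem~\ref{thm:extract}.
\end{proof}

\section{Result for Edge Covers}
\label{sec:covers}

An \emph{edge cover} is a set of edges that covers every vertex. Define
$\probedgecover(\calG)$ like $\probmatch(\calG)$, with edge covers in place of
matchings. Our method also proves the second theorem of~\cite{am2022}, whose
additional closure hypothesis is shown there to be one that cannot simply be
dropped.

\begin{theorem}
\label{thm:covers}
If $\calG$ is treewidth-constructible and closed under taking subgraphs, then
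$\probedgecover(\calG)$ is \#P-hard under ZPP reductions.
\end{theorem}

\begin{proof}
We reduce from counting the edge covers of a planar graph $H$ whose vertices all
have degree $2$ or~$3$. This is \#P-hard by the work of Cai, Lu, and
Xia~\cite{clx2012}; see~\cite[Theorem~D.1]{ams2017}.

In a graph $G$ with these degrees, call a set $F$ of edges \emph{removable} if
its complement is an edge cover. This means that $F$ has at most one edge at
each vertex of degree~$2$, and at most two at each vertex of degree~$3$. Let
$Y(G,w)$ be the sum of $\wt_w(F)$ over the removable sets~$F$. We only use
weightings in which all vertices of degree~$3$ have weight~$1$. Two of our
earlier statements then carry over:
\begin{itemize}
\item Lemma~\ref{lem:subdiv} holds for $Y$ when $u$ and $v$ have degree~$2$.
  The constraints at $u$, $v$, and $z$ are then those of a matching, so the same
  grouping gives the same table.
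\item Equation~\eqref{eqn:rescale} holds for removable sets, because a vertex
  that belongs to two edges of such a set has weight~$1$. Hence
  Fact~\ref{fct:rescale} holds for $Y$, with $\prm(G,\pi)$ replaced by the
  probability of a removable set under~$\pi$. This is the probability of an edge
  cover under $1-\pi$.
\end{itemize}

Let $H_3$ be obtained by replacing each edge of $H$ by a path of three edges.
Let $w_3$ give weight $0$ to the new vertices and weight $1$ to everything else.
A removable set of $H_3$ of nonzero weight covers each new vertex exactly once.
So, on each path, it contains either just the middle edge or just the two outer
edges. Recording the paths of the second kind is a bijection onto the removable
sets of~$H$. Thus $Y(H_3,w_3)$ is the number of edge covers of~$H$.

As in Step~1, find a subdivision $G'$ of $H_3$ inside a graph of~$\calG$. By
closure under subgraphs, $G'\in\calG$. Each edge of $H$ corresponds to a path of
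length at least~$3$ in~$G'$, so we can obtain $G'$ from $H_3$ by subdividing
only edges whose endpoints both have degree~$2$. By the first point above, we
compute a weighting $w$ of $G'$ with $Y(G',w)=Y(H_3,w_3)$. Steps~2 and~3 now
apply to $Y(G',w)$ by the second point, since Step~2 leaves the weights equal
to~$1$ unchanged.
\end{proof}

We end with two questions that our proof does not settle. The first is whether
the reductions can be made deterministic; a deterministic version of
Theorem~\ref{thm:extract} would be enough. The second, asked in~\cite{am2022},
is whether \emph{unweighted} counting of matchings is hard on every
treewidth-constructible family closed under subgraphs. Our reduction relies on
the freedom to choose the edge probabilities.

\end{document}
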